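# A short proof of the global stabilization of triangulated formations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Belabbas and Başar proved that gradient formation control on a triangulated Laman graph stabilizes exactly the target configurations, and reaches them from almost every initial condition. We give a short, self-contained proof. The potential is a strictly convex function of the edge lengths, and the realizable length vectors form a convex set. Heron's formula lifts each segment in that set to a path of configurations, and Taylor's formula along this path classifies the equilibria. The proof does not need the original hypothesis that the potential is an equivariant Morse function.

## 1. The theorem

A *triangulated Laman graph*, or *2-tree*, on the vertices $1,\dots,n$ ($n\ge2$) is built from the edge $12$ by joining each $k=3,\dots,n$ to two adjacent earlier vertices $i(k),j(k)$. Its edge set $E$ has $2n-3$ elements. Its 3-cycles are exactly the $n-2$ *triangles* $\{i(k),j(k),k\}$, as one sees from the largest vertex of a 3-cycle.

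Identify the plane with $\mathbb C$. The configuration space and the edge-length map are
$$P=\{p=(x_1,\dots,x_n)\in\mathbb C^n : x_i\ne x_j\text{ for } ij\in E\},\qquad d(p)=(|x_i-x_j|)_{ij\in E}.$$
Fix $\bar d\in(0,\infty)^E$ satisfying the strict triangle inequalities on every triangle. Call $p$ a *target* if $d(p)=\bar d$, and *strongly rigid* if none of its triangles is collinear. The agents move by
$$\dot x_i=\sum_{j:\,ij\in E} f_{ij}(|x_i-x_j|)\,(x_j-x_i).\tag{1}$$
As in [1], where $f_e$ is written $u_e(\cdot,\bar d_e)$, each $f_e:(0,\infty)\to\mathbb R$ is $C^1$ and satisfies
$$f_e(\bar d_e)=0,\qquad (sf_e(s))'>0,\qquad \lim_{r\to0^+}\int_r^1 sf_e(s)\,ds=-\infty .$$

Put
$$\psi_e(r)=\int_{\bar d_e}^r sf_e(s)\,ds,\qquad \Psi(\ell)=\sum_{e\in E}\psi_e(\ell_e),\qquad \Phi=\Psi\circ d .$$
Then (1) is $\dot p=-\nabla\Phi(p)$. Each $\psi_e$ is $C^2$, has $\psi_e''>0$, takes its minimum $0$ at $\bar d_e$, and tends to $\infty$ at $0$ and at $\infty$. So $\Psi$ has a positive definite Hessian, takes its minimum $0$ at $\bar d$, and has compact sublevel sets in $(0,\infty)^E$.

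*Orbits* are taken under the group $SE(2)$ of rigid motions, which preserves $\Phi$ and the spectrum of its Hessian $H_p$. Following [1], a critical orbit is *exponentially stable* if $H_p$ has $2n-3$ positive eigenvalues and three zero eigenvalues.

**Theorem.**

**(a)** *A critical orbit is exponentially stable if and only if it is strongly rigid, if and only if it consists of targets. There are exactly $2^{n-2}$ such orbits. On every other critical orbit, $H_p$ has a negative eigenvalue.*

**(b)** *There are at most $5^{n-2}$ critical orbits.*

**(c)** *Every solution of (1) exists for all $t\ge0$. For an open set of initial conditions of full measure in $P$, the solution converges exponentially to a target.*

### Previous work

The main theorem of Chen, Belabbas and Başar [1] (see also [2]) gives the classification in (a) and almost-everywhere convergence to the target orbits. It assumes in addition that $\Phi$ is an *equivariant Morse function*: there are finitely many critical orbits, and $\dim\ker H_p=3$ on each. Chen [3] proved that this assumption holds for generic control laws.

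The proof in [1, 2] is the only one I know. It has five main steps:

1. Partition a framework into collinear pieces, independently of the order in which the graph was built.
2. Construct perturbations that deform one piece at a time.
3. Show, by a reduction of the system, that the pieces of an equilibrium are equilibria.
4. Show that the numbers of positive and negative Hessian eigenvalues add over the pieces.
5. Show that collinear equilibria are unstable, by an induction with case analysis and modified control laws.

It then uses a convergence result from a separate paper, together with stable manifolds.

### What is new

One lemma, proved in a few lines in Section 3, replaces all five steps. The Hessian is computed only at the targets. The same lemma gives (b), and this lets us drop the Morse assumption, which can fail (Section 5).

The ingredients have precedents. Convex parametrization of 2-tree linkages by lengths is studied by Sitharam and Gao [4]. The principle that second-order critical points of a parametrization can be first-order critical for the underlying problem is familiar in optimization; see Levin, Kileel and Boumal [5]. The last step of Section 4 is the standard cone argument of stable manifold theory; compare [6]. No result of [1]–[6] is used below. Beyond calculus and basic facts about flows, we need only Fubini's theorem, LaSalle's invariance principle and stability by linearization [7, Ch. 4].

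## 2. Configurations from edge lengths

Each orbit contains exactly one point of
$$S=\{p\in P: x_1=0,\ x_2\in(0,\infty)\},$$
an open subset of a real vector space of dimension $2n-3$. The action map $SE(2)\times S\to P$ is a diffeomorphism. Let $\pi:P\to S$ be the resulting projection.

A triangle with side lengths $a,b,c$ has three *slacks*: $b+c-a$, $a+c-b$ and $a+b-c$. These are linear functions of the length vector, so
$$C=\{\ell\in(0,\infty)^E:\text{ every slack of every triangle is}\ge0\}$$
is convex. Clearly $d(P)\subseteq C$, and $p$ is strongly rigid exactly when no slack vanishes at $d(p)$.

Given $\ell\in C$ and signs $\sigma=(\sigma_3,\dots,\sigma_n)$, define $X_\sigma(\ell)=(x_1,\dots,x_n)$ by $x_1=0$, $x_2=\ell_{12}$ and
$$x_k=x_i+(x_j-x_i)\,\frac{a^2+b^2-c^2+\mathrm i\,\sigma_k\sqrt{(a+b+c)(b+c-a)(a+c-b)(a+b-c)}}{2a^2},\tag{2}$$
where $i=i(k)$, $j=j(k)$ and $(a,b,c)=(\ell_{ij},\ell_{ik},\ell_{jk})$.

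When $|x_i-x_j|=a$, the law of cosines and Heron's formula say that (2), with its two signs, gives exactly the points at distance $b$ from $x_i$ and $c$ from $x_j$. This proves the first fact below. The second follows by multiplying out (2).

**(F1)** The points of $S$ with length vector $\ell$ are exactly the points $X_\sigma(\ell)$.

**(F2)** $X_\sigma(\ell)$ is a polynomial in the square roots of the slacks of $\ell$, with coefficients that are smooth functions of $\ell\in(0,\infty)^E$.

## 3. The equilibria

By invariance, it suffices to consider critical points of $\Phi$ that lie in $S$.

**Lemma.** *Let $p\in S$ be a critical point of $\Phi$, and let $\ell\in C$ with $\ell\ne d(p)$. Suppose that either*

*(i) $H_p$ is positive semidefinite, or*

*(ii) every slack that vanishes at $d(p)$ also vanishes at $\ell$.*

*Then $\Psi(\ell)>\Phi(p)$.*

*Proof.* By (F1), $p=X_\sigma(d(p))$ for some $\sigma$. For $0\le\tau\le1$ put
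$$\ell_\tau=(1-\tau)\,d(p)+\tau\ell\in C,\qquad v_\tau=X_\sigma(\ell_\tau)-p,\qquad h(\tau)=\Psi(\ell_\tau)=\Phi(p+v_\tau).$$

Consider a slack with value $\alpha\ge0$ at $d(p)$ and $\beta\ge0$ at $\ell$. Its square root at $\ell_\tau$ is $\sqrt\alpha+O(\tau)$ if $\alpha>0$, and is $\sqrt{\beta\tau}$ if $\alpha=0$. By (F2), $v_\tau=O(\sqrt\tau)$ always, and $v_\tau=O(\tau)$ in case (ii).

Since $p$ is critical, Taylor's formula gives
$$h(\tau)-h(0)=\tfrac12\langle H_pv_\tau,v_\tau\rangle+o(|v_\tau|^2)=\tfrac12\langle H_pv_\tau,v_\tau\rangle+o(\tau).$$
The quadratic term is nonnegative in case (i), and is $O(\tau^2)$ in case (ii). Either way $h'(0)\ge0$. Since $h$ is strictly convex, $h(1)>h(0)$. ∎

**Proof of (a).** Let $p$ be a critical point that is not a target. The conclusion of the Lemma fails for $\ell=\bar d$, because $\Psi(\bar d)=0\le\Phi(p)$. So both (i) and (ii) fail. Hence $H_p$ has a negative eigenvalue, and some slack vanishes at $d(p)$. Thus $p$ is neither exponentially stable nor strongly rigid.

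The targets in $S$ are the points $X_\sigma(\bar d)$. They minimize $\Phi$, so they are critical, and they are strongly rigid by the assumption on $\bar d$. These $2^{n-2}$ points are distinct, since $\sigma_k$ is the orientation of the $k$-th triangle.

At a target $p=X_\sigma(\bar d)$, let $J$ be the Jacobian of $d$. By (F1) and (F2), $X_\sigma$ is a smooth right inverse of $d$ near $\bar d$, so $J$ has rank $2n-3$. Since $\nabla\Psi(\bar d)=0$,
$$H_p=J^\top\,\nabla^2\Psi(\bar d)\,J .$$
This matrix is positive semidefinite of rank $2n-3$, so the orbit of $p$ is exponentially stable. ∎

**Proof of (b).** If two critical points $p,q\in S$ have the same vanishing slacks, then $d(p)=d(q)$. Otherwise case (ii) of the Lemma would give $\Phi(p)<\Phi(q)<\Phi(p)$.

By (2), a critical point in $S$ is therefore determined by recording, for each triangle, its vanishing slack if it is collinear and its orientation if it is not. At most one slack of a triangle vanishes, since any two of them sum to twice a side. So there are five possible records for each of the $n-2$ triangles. ∎

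## 4. The dynamics: proof of (c)

What remains is a standard argument about gradient flows, which we give in full.

**Every solution converges modulo rigid motions.** The vector $-D\pi(p)\nabla\Phi(p)$ is unchanged when a rigid motion is applied to $p$. So there is a $C^1$ vector field $F$ on $S$ with
$$F(\pi(p))=-D\pi(p)\,\nabla\Phi(p)\qquad(p\in P).\tag{3}$$
If $p(t)$ solves (1), then $y(t)=\pi(p(t))$ satisfies
$$\dot y=F(y),\qquad |\dot p|=|\nabla\Phi(y)|,\qquad \tfrac{d}{dt}\Phi(y)=-|\nabla\Phi(y)|^2 .$$

Thus $y(t)$ stays in a set $\{y\in S:\Phi(y)\le M\}$. This set is compact, being the union of the images of the compact set $\{\ell\in C:\Psi(\ell)\le M\}$ under the continuous maps $X_\sigma$. Hence $|\dot p|$ is bounded and the edge lengths stay away from $0$, so $p(t)$ exists for all $t\ge0$.

By LaSalle's principle, $y(t)$ approaches the set $\{y\in S:\nabla\Phi(y)=0\}$. This set is finite by (b), so $y(t)$ converges to one of its points.

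**Linearization.** Fix a critical point $y^*\in S$, and put $A=DF(y^*)$, $\Pi=D\pi(y^*)$ and $H=H_{y^*}$. Differentiating (3) at $y^*$ gives $A\Pi=-\Pi H$.

The map $\Pi$ is onto. Its kernel is the three-dimensional tangent space of the orbit, which lies in $\ker H$ because $\nabla\Phi$ vanishes on the orbit. Extend a basis of $\ker\Pi$ to an eigenbasis of $H$. Then $\Pi$ maps the added vectors to an eigenbasis of $A$. So $A$ is diagonalizable, and its eigenvalues are those of $-H$ with three zeros removed.

**Targets attract.** If $y^*$ is a target, all eigenvalues of $A$ are negative by (a). So its basin of attraction in $S$ is open, and $y(t)\to y^*$ exponentially in that basin. Then $|\dot p|=|\nabla\Phi(y)|$ also decays exponentially, so $p(t)$ converges exponentially to a target.

**The other basins are null.** If $y^*$ is not a target, $A$ has a positive eigenvalue by (a). Let $\lambda$ be the least one. Use linear coordinates in which $A$ is diagonal, with their Euclidean norm. Write vectors as $w=(w_+,w_-)$, where $w_+$ collects the coordinates with positive eigenvalue and $w_-$ the rest.

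Choose a closed ball $B\subset S$ about $y^*$ on which $\|DF-A\|\le\lambda/2$. Let $Z$ be the closed set of points whose forward trajectories stay in $B$. The difference $w(t)$ of two solutions starting in $Z$ satisfies $|\dot w-Aw|\le\frac\lambda2|w|$. Therefore $Q=|w_+|^2-|w_-|^2$ satisfies
$$\dot Q\ \ge\ 2\lambda|w_+|^2-\lambda|w|^2\ =\ \lambda Q .$$
Since $Q$ is bounded for $t\ge0$, we must have $Q(0)\le0$. In particular, $w_-(0)=0$ forces $w(0)=0$. So $Z$ meets each translate of the nonzero subspace $\{w_-=0\}$ at most once, and $Z$ is null by Fubini's theorem. This also shows that $y^*$ is unstable.

A solution converging to $y^*$ lies in $Z$ at some integer time $m\ge0$. The time-$m$ map of $F$ is a $C^1$ diffeomorphism onto an open subset of $S$, so the preimage of $Z$ under it is null. Taking the union over $m$ shows that the basin of $y^*$ is null in $S$. Its preimage under $\pi$ is then null in $P\cong SE(2)\times S$.

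There are finitely many such $y^*$. Hence the open set of initial conditions attracted to targets has full measure. ∎

## 5. The Morse assumption can fail

The following example shows that the Theorem covers systems excluded in [1]. Take the standard law $f_e(s)=1-\bar d_e^{\,2}/s^2$ on the graph with edges $12,13,23,14,24$, and let
$$\bar d_{12}=\bar d_{13}=\bar d_{23}=\sqrt2,\qquad \bar d_{14}=\tfrac32,\qquad \bar d_{24}=\tfrac12 .$$
The strict triangle inequalities hold. At $p=(-1,1,0,\tfrac12)$ the laws take the values $f_{12}=\tfrac12$, $f_{13}=f_{23}=-1$ and $f_{14}=f_{24}=0$, so $p$ is an equilibrium of (1).

The vector $v=(0,0,0,\mathrm i)$ affects only the edges $14$ and $24$. These have their target lengths, and $v$ preserves those lengths to first order, so $H_pv=0$. But $v$ is not tangent to the orbit, since it is nonzero and fixes the two distinct points $x_1,x_2$. Thus $\dim\ker H_p\ge4$, and $\Phi$ is not an equivariant Morse function.
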